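\documentclass[reqno]{article}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Heat Current in Clamped Harmonic Chains \\ with Random Masses of Infinite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper determines the mean stationary heat current in a harmonic chain with clamped ends, Langevin baths, and independent masses attracted to a stable law of index $\alpha \in [1,2]$. The masses need not have a density. For a power tail with $1<\alpha<2$, the current through $n$ particles is asymptotic to an explicit multiple of $n^{-3/\alpha}$. The main step is a local limit theorem for the transfer matrices at polynomially small scales. The constant is then obtained from the backward Kolmogorov equation of a L\'evy process on $SL_2(\mathbb{R})$. The same argument shows that, with free ends and a tail of order $1/x$, the mean current has the Fourier scaling $1/n$.
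\end{abstract}

\noindent\textbf{Key words.} Disordered harmonic chain, Casher--Lebowitz model, heat current, stable laws, products of random matrices, local limit theorem

\section{Introduction}

\subsection{Ordered and Disordered Chains}

According to Fourier's law, the heat current through a rod of length $n$ with fixed end temperatures is of order $1/n$. Harmonic chains are the simplest mechanical systems on which this prediction can be tested. If all masses are equal, the current does not decay at all~\cite{RLL}. If the masses are independent and random, waves of a fixed frequency are localized, and heat is carried by the frequencies whose localization length exceeds $n$~\cite{MI}.

The decay of the current then depends on how these frequencies enter the chain. Rubin and Greer~\cite{RG} used semi-infinite ordered chains as baths, and Verheggen~\cite{Ver} proved the order $n^{-1/2}$ for their model. Casher and Lebowitz~\cite{CL} clamped the ends and attached Langevin baths. Surveys are given in~\cite{Dhar08, LLP}.

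\subsection{Free and Clamped Ends}

Clamped ends reflect long waves almost completely. At a low frequency $\omega$, the mean transmission comes from resonances that have probability of order $\omega^2$. Weak limits of the transfer matrices, such as the diffusion limits in~\cite{KPW, Pap}, do not detect such events.

The order $n^{-3/2}$ conjectured for the clamped chain was proved about forty years after~\cite{CL}, by Ajanki and Huveneers~\cite{AH}. They obtained upper and lower bounds with different constants, for masses with a compactly supported density that is continuously differentiable on its support. Their theorem is the closest rigorous predecessor of the result below.

\subsection{Light and Heavy Tails}

Disorder of infinite variance is expected to change the exponents. For chains with weak springs whose compliance has tail index $\alpha \in (1,2)$, Ziman~\cite{Zim} found a localization length of order $\omega^{-\alpha}$. From this, Amir, Oreg, and Imry~\cite{AOI} and Ash et al.~\cite{Ash} predicted a current of order $n^{-1/\alpha}$ for free ends, reaching the Fourier scaling at $\alpha=1$. Heavy masses and weak springs have conjugate transfer matrices. For clamped ends and heavy masses, the cutoff argument of Dhar~\cite{Dhar01} therefore suggests the order $n^{-3/\alpha}$. These arguments are heuristic or numerical, and no proof for the clamped chain with infinite variance appears to have been published.

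This paper finds the exact asymptotics of the mean current in the clamped chain, for every mass law that is bounded away from zero and attracted to a stable law of index $\alpha \in [1,2]$. Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:proof} contains the proofs.

\section{Model and Result} \label{sec:model}

\subsection{Harmonic Chain with Langevin Baths}

Let $m, m_1, m_2, \ldots$ be independent and identically distributed positive random variables. Fix friction coefficients $\gamma_L, \gamma_R>0$ and temperatures $T_L>T_R>0$. For $n \ge 2$, consider
\begin{align*}
m_j \ddot q_j = q_{j+1}-2q_j+q_{j-1}
&+ \mathbf{1}_{\{j=1\}}\big(-\gamma_L \dot q_1+\sqrt{2\gamma_L T_L}\,\dot W_L\big) \\
&+ \mathbf{1}_{\{j=n\}}\big(-\gamma_R \dot q_n+\sqrt{2\gamma_R T_R}\,\dot W_R\big), \qquad 1 \le j \le n,
\end{align*}
where $W_L, W_R$ are Wiener processes, independent of each other and of the masses. The ends are \emph{clamped} if $q_0=q_{n+1}=0$, and \emph{free} if $q_0=q_1$ and $q_{n+1}=q_n$. Put $\chi=1$ in the first case and $\chi=0$ in the second.

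Let $\Phi_\omega$ be the $n\times n$ tridiagonal matrix with off-diagonal entries $-1$ and diagonal entries $2-\omega^2m_j$, except that the first and last diagonal entries are
\[
1+\chi+\ii\omega\gamma_L-\omega^2m_1 \quad\mbox{and}\quad 1+\chi+\ii\omega\gamma_R-\omega^2m_n .
\]
For given masses, the stationary energy current from left to right is~\cite{CL, Dhar01, Dhar08}
\begin{equation} \label{eq:J}
J_n=\frac{T_L-T_R}{2\pi}\int_0^\infty \cT_n(\omega)\,d\omega, \qquad
\cT_n(\omega)=\frac{4\gamma_L\gamma_R\,\omega^2}{|\det\Phi_\omega|^2}.
\end{equation}

\subsection{Mean Current}

For $\alpha\in[1,2]$ and $\eps, x>0$, denote
\[
\mu(x)=\E[m\wedge x], \qquad
\psi(\eps)=\begin{cases} \Prob(\eps m>1), & \alpha<2,\\ \mathrm{Var}(\eps m\wedge1), & \alpha=2.\end{cases}
\]
Let $a_n\to\infty$ satisfy $n\psi(1/a_n)\to1$, so that $a_n$ is the scale of the fluctuations of $m_1+\dots+m_n$. Put $\rho=\gamma_L/\gamma_R$ and
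\begin{equation} \label{eq:Lambda}
\Lambda_\alpha(\lambda)=\begin{cases}
\displaystyle \frac{\Gamma(1-\frac\alpha2)}{2^\alpha\,\Gamma(1+\frac\alpha2)}\,
\frac{|\Gamma(\frac{1+\alpha}2+\ii\lambda)|^2}{|\Gamma(\frac12+\ii\lambda)|^2}, & \alpha<2,\\[3mm]
(1+4\lambda^2)/16, & \alpha=2.
\end{cases}
\end{equation}
In particular, $\Lambda_1(\lambda)=\lambda\coth\pi\lambda$. The main result and its two assumptions are as follows.

\begin{theorem} \label{thm:main}
Let $\alpha\in[1,2]$, assume \textup{A1} and \textup{A2}, and let the ends be clamped. Then, as $n\to\infty$,
\[
\E[J_n]\sim\kappa_\alpha\,(T_L-T_R)\,\frac{\mu(a_n)^2}{a_n^3},
\]
where
\[
\kappa_\alpha=\frac{2\sqrt{\gamma_L\gamma_R}}{\pi\alpha}\,\Gamma\Big(\frac3\alpha\Big)
\int_0^\infty\frac{\cos(\lambda\log\rho)}{\cosh\pi\lambda}\,\Lambda_\alpha(\lambda)^{-3/\alpha}\,d\lambda\in(0,\infty).
\]
\end{theorem}

\begin{enumerate}
\item[\textbf{A1}] The mass $m$ is not constant, and $m\ge m_*$ for some $m_*>0$.
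\item[\textbf{A2}] The law of $m$ is attracted to an $\alpha$-stable law. That is, $\Prob(m>x)$ is regularly varying with index $-\alpha$ if $\alpha<2$, and $\E[m^2; m\le x]$ is slowly varying if $\alpha=2$.
\end{enumerate}

\begin{remark}
The law of $m$ may be purely atomic. If its variance is finite, then $a_n^2\sim n\,\mathrm{Var}(m)$, which agrees with the order $n^{-3/2}$ in~\cite{AH}. In that paper the friction coefficients are proportional to the end masses. Here they are deterministic, as in~\cite{Dhar01}.
\end{remark}

For power tails, Theorem~\ref{thm:main} takes the following form.

\begin{corollary}
Assume \textup{A1}, let $\Prob(m>x)\sim bx^{-\alpha}$ with $b>0$, and let the ends be clamped. Then
\[
\frac{\E[J_n]}{T_L-T_R}\sim\begin{cases}
\kappa_1\,b^{-1}\,n^{-3}\log^2n, & \alpha=1,\\
\kappa_\alpha\,(\E m)^2\,(bn)^{-3/\alpha}, & 1<\alpha<2,\\
\kappa_2\,(\E m)^2\,(bn\log n)^{-3/2}, & \alpha=2.
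\end{cases}
\]
\end{corollary}

\begin{proof}
Take $a_n=(bn)^{1/\alpha}$ if $\alpha<2$ and $a_n=(bn\log n)^{1/2}$ if $\alpha=2$. Moreover, $\mu(x)\sim b\log x$ if $\alpha=1$, and $\mu(x)\to\E m$ otherwise.
\end{proof}

If the mean mass is infinite, free ends also reflect long waves almost completely, and the same proof applies to them.

\begin{theorem} \label{thm:free}
Assume \textup{A1} and \textup{A2} with $\alpha=1$, let $\E m=\infty$, and let the ends be free. Then
\[
\E[J_n]\sim\frac{T_L-T_R}{a_n}\cdot\frac{2\sqrt{\gamma_L\gamma_R}}{\pi}
\int_0^\infty\frac{\cos(\lambda\log\rho)\,\tanh\pi\lambda}{\lambda\cosh\pi\lambda}\,d\lambda ,
\]
and the integral is positive. In particular, if $\Prob(m>x)\sim b/x$, then $n\E[J_n]$ has a finite positive limit.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:free} gives the Fourier scaling for the current averaged over the masses. The limit depends on the friction coefficients, so it is not a bulk conductivity.
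\end{remark}

\section{Proof} \label{sec:proof}

Both theorems are proved together. When $\chi=0$, the assumptions of Theorem~\ref{thm:free} are in force. Positive constants $c,C$ and the meaning of ``$\eps$ small'' may depend on the law of $m$, on $\gamma_L,\gamma_R$, and on parameters declared to be fixed. Matrices carry the operator norm.

Karamata's theorems and Potter's bounds~\cite{BGT} are used throughout. The latter state that, if $F$ is regularly varying with index $b$ and locally bounded away from $0$ and $\infty$ on $[x_0,\infty)$, then for each $\eta>0$,
\[
c(y/x)^{b-\eta}\le F(y)/F(x)\le C(y/x)^{b+\eta},\qquad y\ge x\ge x_0 .
\]

Frequencies are parametrized by $\eps\in(0,\infty)$ through
\[
k=\E[\eps m\wedge1],\qquad \sigma=\sqrt{\mu(1/\eps)}=\sqrt{k/\eps},\qquad \omega=\eps\sigma=k/\sigma .
\]
Since $\omega^2=\eps k$, the map $\eps\mapsto\omega$ is an increasing bijection of $(0,\infty)$. Write $\psi=\psi(\eps)$ and
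\[
\vartheta=2\arcsin\frac k2,\qquad \beta=\cos\frac\vartheta2,\qquad
\xi_j=\frac{k-\eps m_j}{\beta},\qquad H=\frac{k^{2\chi}}{\sigma},
\]
and let $\xi$ correspond to $m$. By \textup{A2}, $\mu$ is slowly varying, $\psi$ is regularly varying at zero with index $\alpha$, and $a_n$ is regularly varying with index $1/\alpha$. As $\eps\to0$,
\begin{equation} \label{eq:scales}
\vartheta\sim k\to0,\qquad \psi/k\to0,\qquad \eps k'(\eps)/k\to1 .
\end{equation}
Here $k$ is concave, and its right derivative satisfies $\eps k'=k-\Prob(\eps m\ge1)$. For fixed $b\in[0,1)$ and small $\eps$,
\begin{equation} \label{eq:moments}
\big|\E[\xi;\eps m\le1]\big|+\E[\xi^2;\eps m\le1]+\E[(\eps m)^b;\eps m>1]\le C\psi .
\end{equation}
Indeed, the first term equals $(1-k)\Prob(\eps m>1)/\beta$, the second is at most $\mathrm{Var}(\eps m\wedge1)/\beta^2$, and Karamata's theorems apply. Finally, the usual expansion in a domain of attraction reads
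\begin{equation} \label{eq:char}
\E[e^{\ii y\xi}]=1+\psi\,\mathcal{A}[v\mapsto e^{\ii yv}]+o(\psi),
\end{equation}
locally uniformly in $y\in\mathbb{R}$. Here $\mathcal{A}F=\frac12F''(0)$ if $\alpha=2$, and otherwise
\[
\mathcal{A}F=\int_0^\infty\big[F(-v)-F(0)+(v\wedge1)F'(0)\big]\frac{\alpha\,dv}{v^{1+\alpha}} .
\]
For $\alpha<2$, the centering by $k$ leaves an error $O(k^2)=o(\psi)$.

\subsection{Transfer Matrices}

The group $SL_2(\mathbb{R})$ acts on the upper half-plane by M\"obius maps. Denote
\[
U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
L(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
\]
and, with $d$ the hyperbolic distance,
\[
K(z,w)=\frac{4\,\mathrm{Im}\,z\ \mathrm{Im}\,w}{|z-\bar w|^2}=\frac1{\cosh^2(d(z,w)/2)},\qquad h(z)=K(z,\ii)^{1/2}.
\]
Since $d(g\ii,\ii)=2\log\|g\|$,
\begin{equation} \label{eq:h}
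\|g\|^{-1}\le h(g\ii)\le2\|g\|^{-1},\qquad \|g\|^{-1}\le h(gz)/h(z)\le\|g\| .
\end{equation}

Put $z_L=\chi/\omega+\ii\gamma_L$ and $z_R=\chi/\omega+\ii\gamma_R$, and define
\begin{equation} \label{eq:riccati}
z_0=L(-\omega)z_L,\qquad z_j=\frac{z_{j-1}}{1+\omega z_{j-1}}-\omega m_j .
\end{equation}
Gaussian elimination in $\Phi_\omega$ produces the pivots $1+\omega z_j$ for $1\le j<n$, and the last pivot $\omega(z_n+z_R)$. Also $\mathrm{Im}\,z_1=\gamma_L$ and $\mathrm{Im}\,z_{j+1}=\mathrm{Im}\,z_j/|1+\omega z_j|^2$. Hence \eqref{eq:J} gives $\cT_n=K(z_n,-\bar z_R)$.

In the coordinate $z/\sigma$, a step of \eqref{eq:riccati} is $U(k-\eps m_j)U(-k)L(k)$. The matrix $U(-k)L(k)$ has trace $2\cos\vartheta$ and fixes $-k/2+\ii\beta$. In the coordinate $Sz=(z/\sigma+k/2)/\beta$, the step therefore becomes $g_j=U(\xi_j)R_\vartheta$. Thus
\begin{equation} \label{eq:T}
\cT_n(\omega)=K(M_nz_\eps,w_\eps),\qquad M_n=g_n\cdots g_1,
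\end{equation}
where $z_\eps=R_{-\vartheta}U(-k/\beta)Sz_L$ and $w_\eps=S(-\bar z_R)$. These two points are the images of $\chi/k+\ii\gamma_L/\sigma$ and $-\chi/k+\ii\gamma_R/\sigma$ under maps that tend to the identity as $\eps\to0$. Consequently,
\begin{equation} \label{eq:ends}
h(z_\eps)^2\sim4\gamma_LH,\qquad h(w_\eps)^2\sim4\gamma_RH,\qquad H\to0 .
\end{equation}
Both points tend to the boundary point $\infty$ if $\chi=1$, and to $0$ if $\chi=0$. Call a point $z$ \emph{admissible} if $h(z)\ge\eps^2$. Then $z_\eps$ and $w_\eps$ are admissible for small $\eps$.

The central statement is the following local limit theorem.

\begin{theorem} \label{thm:local}
\textup{(i)} Fix $t_0>0$. For small $\eps$ and $n\psi\ge t_0$,
\[
\E[\cT_n(\omega)]\le CHe^{-cn\psi}.
\]
\textup{(ii)} There are locally bounded Borel functions $B_l$, $l\in\mathbb{Z}$, on $(0,\infty)$, with
\begin{equation} \label{eq:B0}
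B_0(t)=\int_0^\infty\frac{\cos(\lambda\log\rho)}{\cosh\pi\lambda}\,e^{-t\Lambda_\alpha(\lambda)}\,d\lambda>0,
\end{equation}
that have the following property. For all $0<t_0<t_1$ and $\eta>0$ there is $\nu$ such that
\[
\limsup\Big|\frac{\E[\cT_n(\omega)]}{h(z_\eps)h(w_\eps)}-\sum_{|l|\le\nu}B_l(t)\,e^{2\ii ln\vartheta}\Big|\le\eta
\]
whenever $\eps\to0$ and $n\psi\to t\in[t_0,t_1]$.
\end{theorem}

The proof uses a unitary representation, a device introduced for random matrix products by Furstenberg~\cite{Fur} and applied to singular disorder by Shubin, Vakilian, and Wolff~\cite{SVW}. Let $SL_2(\mathbb{R})$ act on the space $\mathcal{H}$ of even functions in $L^2(\mathbb{C}^2)$ by $(gf)(x)=f(g^{-1}x)$. Set $f_\ii(x)=\frac2\pi e^{-|x|^2}$ and $f_{g\ii}=gf_\ii$. A Gaussian integration gives
\[
\langle gf_\ii,f_\ii\rangle=\frac{4}{\det(I+gg^\top)}=K(g\ii,\ii),
\]
so that $\langle f_z,f_w\rangle=K(z,w)$. In terms of the contraction $Af=\E[g_1f]$,
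\begin{equation} \label{eq:coefficient}
\E[\cT_n(\omega)]=\langle A^nf_{z_\eps},f_{w_\eps}\rangle .
\end{equation}

Let $\Pi_l$ be the orthogonal projection onto the subspace on which $R_\theta$ acts as $e^{2\ii l\theta}$. Put $\Pi_{\le\nu}=\sum_{|l|\le\nu}\Pi_l$ and $K_l(z,w)=\langle\Pi_lf_z,f_w\rangle$. In the coordinate $\hat z=(z-\ii)/(z+\ii)$, one has $h(z)^2=1-|\hat z|^2$ and
\[
K(R_\theta z,w)=h(z)^2h(w)^2\,\big|1-e^{2\ii\theta}\,\overline{\hat z}\,\hat w\big|^{-2}.
\]
The Fourier series of the Poisson kernel gives $K_{-l}=\overline{K_l}$ and, for $l\ge0$,
\begin{equation} \label{eq:Kl}
K_l(z,w)=\frac{h(z)^2h(w)^2\,(\overline{\hat z}\,\hat w)^l}{h(z)^2+h(w)^2-h(z)^2h(w)^2},\qquad |K_l(z,w)|\le h(z)h(w).
\end{equation}
In particular, $\|\Pi_lf_z\|\le h(z)$.

\begin{remark} \label{rem:reverse}
The orthogonal matrix $O=R_{-\vartheta}\,\mathrm{diag}(1,-1)$ satisfies $g_j^{-1}=Og_jO^{-1}$. It acts unitarily on $\mathcal{H}$, fixes $f_\ii$, and permutes the vectors $f_z$ without changing $h(z)$. The bounds below for $h(M_jz)$ and $\|A^jf_z\|$ therefore hold also for $h(M_j^{-1}z)$ and $\|A^{*j}f_z\|$.
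\end{remark}

\subsection{Backward Kolmogorov Equation}

By \eqref{eq:scales}, the rotation is fast on the time scale $1/\psi$. It is removed by setting
\[
G^\eps_t=R_{-j\vartheta}M_j,\qquad j=\lfloor t/\psi\rfloor .
\]

\begin{lemma} \label{lem:limit}
As $\eps\to0$, $G^\eps$ converges in law in the Skorokhod space to a L\'evy process $G$ on $SL_2(\mathbb{R})$, whose law is invariant under conjugation by rotations. For every unit vector $x\in\mathbb{R}^2$,
\begin{equation} \label{eq:mellin}
\E\big[|G_tx|^{-1+2\ii\lambda}\big]=e^{-t\Lambda_\alpha(\lambda)},\qquad\lambda\in\mathbb{R}.
\end{equation}
\end{lemma}

\begin{proof}
Define $N_\theta$ by $I+vN_\theta=R_{-\theta}U(v)R_\theta$. Then $dG^\eps_t=dY^\eps_t\,G^\eps_{t-}$, where $Y^\eps_t=\sum_{j\le t/\psi}\xi_jN_{j\vartheta}$. By \eqref{eq:scales} and \eqref{eq:char},
\[
\E\big[e^{\ii\,\mathrm{tr}(XY^\eps_t)}\big]\to\exp\Big(\frac t\pi\int_0^\pi\mathcal{A}\big[v\mapsto e^{\ii v\,\mathrm{tr}(XN_\theta)}\big]d\theta\Big),
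\]
locally uniformly in $t$ and in the real matrix $X$. For processes with independent increments, this implies functional convergence to the corresponding L\'evy process $Y$~\cite[Chapter VII]{JS}.

Truncate the jumps of $Y^\eps$ at size $2$. By \eqref{eq:moments}, the result is a martingale plus a deterministic drift, whose expected quadratic variation and total variation, respectively, are bounded on compact intervals uniformly in $\eps$. Under this condition, convergence of the drivers implies convergence of the solutions of the linear equation~\cite[Theorem 5.4]{KP}. Hence $G^\eps$ converges to the solution of $dG_t=dY_t\,G_{t-}$, $G_0=I$. This process inherits the invariance of $Y$ and has the generator
\[
\mathcal{L}F(g)=\frac1\pi\int_0^\pi\mathcal{A}\big[v\mapsto F(R_{-\theta}U(v)R_\theta g)\big]d\theta .
\]

As in the diffusion case~\cite{Pap}, the backward equation is solved by the spherical functions
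\[
\varphi_\lambda(g)=\frac1\pi\int_0^\pi|gR_\theta x|^{-1+2\ii\lambda}d\theta .
\]
They are smooth, bounded by one, and invariant under rotations on both sides. Moreover~\cite{Hel},
\[
\frac1\pi\int_0^\pi\varphi_\lambda(g'R_\theta g)\,d\theta=\varphi_\lambda(g')\varphi_\lambda(g),\qquad
\varphi_\lambda(U(v))={}_2F_1\big(a,\bar a;1;-\tfrac{v^2}4\big),
\]
where $a=\frac12+\ii\lambda$. Thus $\mathcal{L}\varphi_\lambda=\mathcal{A}[v\mapsto\varphi_\lambda(U(v))]\,\varphi_\lambda$. The eigenvalue equals $-\Lambda_\alpha(\lambda)$. For $\alpha=2$, this is read off the power series. For $\alpha<2$, it follows by taking $s=-\alpha/2$ in the Mellin transform
\[
\int_0^\infty\big[{}_2F_1(a,\bar a;1;-u)-1\big]u^{s-1}du=\frac{\Gamma(s)\,|\Gamma(a-s)|^2}{\Gamma(1-s)\,|\Gamma(a)|^2},\qquad -1<s<0 .
\]

Hence $u(s,g)=e^{-(t-s)\Lambda_\alpha(\lambda)}\varphi_\lambda(g)$ is a bounded solution of $(\partial_s+\mathcal{L})u=0$ on $[0,t]$. It\^o's formula gives $\E[\varphi_\lambda(G_t)]=e^{-t\Lambda_\alpha(\lambda)}$. The law of $|G_tx|$ does not depend on $x$, so \eqref{eq:mellin} follows by Fubini's theorem, which is justified by the case $\lambda=0$.
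\end{proof}

\subsection{One-Step Estimate}

A single heavy mass can move a distant point close to $\ii$. The next lemma shows that this is rare. Its proof uses a perturbed test function in the sense of~\cite{PSV}.

\begin{lemma} \label{lem:onestep}
Let $p=33/32$ and fix $t_1>0$. For small $\eps$, admissible $z$, and $j\psi\le t_1$,
\[
\E\big[\|M_j\|^{1/2}\big]\le C,\qquad \E\big[h(M_jz)^p\big]\le Ch(z)^p .
\]
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{eq:moments},
\begin{equation} \label{eq:taylor}
\big|\E[F(\xi);\eps m\le1]-F(0)\big|\le C\psi\,\|F\|_{C^2[-2,2]} .
\end{equation}
If $\eps m>1$, then $\|U(\xi)\|\le3\eps m$. Hence $\E|g_1x|^{1/2}\le(1+C\psi)|x|^{1/2}$ for $x\in\mathbb{R}^2$, which gives the first bound.

For the second bound, put $\phi(\theta)=(\sin^2\theta+\vartheta^2)^{-1/4}$ and let $\bar\phi$ be its mean. Let $u$ be the periodic function with $u'=\bar\phi-\phi$ and $u(0)=0$. Both $\bar\phi$ and $u$ are bounded uniformly in $\eps$. For $x\ne0$ with polar angle $\theta$, define
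\[
V(x)=|x|^{-p}\Big(1+C_0\frac\psi\vartheta\,u(\theta)\Big),
\]
where $C_0$ is chosen below. By \eqref{eq:scales}, for small $\eps$ one has $C_0\psi/\vartheta\le1$ and $\frac12\le|x|^pV(x)\le\frac32$.

Let $|x|=1$. Along the curve $v\mapsto U(v)x$, the angle satisfies $\partial_v\theta=-\sin^2\theta$. The functions $\sin^2\theta\,u'$ and $\sin^2\theta\,(\sin^2\theta\,u')'$ are bounded uniformly in $\eps$. So $F(v)=V(U(v)x)$ is bounded in $C^2[-2,2]$, independently of $C_0$. If $1<\eps m\le\eps^{-4}$, then $|U(\xi)x|^{-1}\le\min(3\eps m,|\sin\theta|^{-1})$. Since $\vartheta\le\eps^{1/2}$, this gives
\[
|U(\xi)x|^{-p}\le C(\eps m)^{31/32}\min\big(\eps^{-4},|\sin\theta|^{-1}\big)^{1/16}\le C(\eps m)^{31/32}\phi(\theta).
\]
By \eqref{eq:moments}, \eqref{eq:taylor}, and $\phi\ge c$,
\[
\E\big[V(U(\xi)x);\eps m\le\eps^{-4}\big]\le V(x)+C_1\psi\,\phi(\theta),
\]
with $C_1$ independent of $C_0$. On the other hand, $\phi\ge c_1\phi(\theta)$ on $[\theta-\vartheta,\theta]$ with an absolute constant $c_1$, so that
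\[
V(x)-V(R_{-\vartheta}x)\le C_0\psi\big(\bar\phi-c_1\phi(\theta)\big).
\]
Take $C_0=C_1/c_1$ and add the two inequalities. By homogeneity,
\[
\E\big[V(g_1x);\eps m_1\le\eps^{-4}\big]\le(1+C\psi)V(x),\qquad x\ne0 .
\]

Let $\Omega_j$ be the event that $\eps m_i\le\eps^{-4}$ for all $i\le j$. Iteration gives $\E[|M_jx|^{-p};\Omega_j]\le C$ for every unit vector $x$. By \eqref{eq:moments} with $b=3/4$,
\[
\Prob(\Omega_j^c)\le C\eps^3\le Ch(z)^p .
\]
Write $z=g\ii$, and let $x$ be a unit vector along the longest axis of the image of the unit disc under $g$. Then $\|M_jg\|\ge\|g\|\,|M_jx|$, and \eqref{eq:h} gives $h(M_jz)\le2h(z)/|M_jx|$. Using this on $\Omega_j$, and $h\le1$ on its complement, proves the second bound.
\end{proof}

\subsection{Contraction and Smoothing}

For $f\in\mathcal{H}$, denote $[g]_f=\|gf-f\|$. By unitarity,
\[
[gg']_f\le[g]_f+[g']_f,\qquad[g^{-1}]_f=[g]_f .
\]
It will be shown that a vector which loses little norm under a power of $A$ is almost invariant under many group elements. This takes the place of a density of $m$. For $v\in\mathbb{R}^2$, let $U_v(t)$ be the shear $x\mapsto x+t\det(v,x)v$. With $\mathbf{e}=(1,0)^\top$, one has $g^{-1}U(t)g=U_{g^{-1}\mathbf{e}}(t)$.

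\subsubsection{Almost Invariance under Shears}

\begin{lemma} \label{lem:shear}
Let $\eps$ be small, $|\log\eps|^{-3}\le\tau\le1$, and $r=\lfloor\tau/\psi\rfloor$. For $f\in\mathcal{H}$, put $D=(\|f\|^2-\|A^rf\|^2)^{1/2}$. There are an integer $a\in[0,r]$ and vectors $v_1,v_2,v_3\in\mathbb{R}^2$, with
\[
|v_i|\le2,\qquad|\det(v_i,v_{i'})|\ge c\tau\quad(i\ne i'),
\]
such that the following holds. For each $i$ and each $|t|\le c\tau^2$, there is $t'$ with
\[
|t'-t|\le C\eps,\qquad[U_{v_i}(t')]_{A^af}\le CD .
\]
The constants do not depend on $\tau$ or $f$.
\end{lemma}

\begin{proof}
Write $f^j=A^jf$ and $\mathcal{E}_j=\|f^{j-1}\|^2-\|f^j\|^2$, so that $\sum_{j\le r}\mathcal{E}_j=D^2$.

\emph{Step 1.} Let $\Sigma_\ell$ be a sum of $\ell$ independent copies of $\xi_1-\xi_2$, and let $\Xi$ be the characteristic function of $\xi$. Let $\varsigma$ be the spectral measure of $R_\vartheta f^{j-1}$ for the unitary group $U(\cdot)$. Then $\mathcal{E}_j=\int(1-|\Xi|^2)\,d\varsigma$, and
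\[
\E\big[[U(\Sigma_\ell)]_{f^j}^2\big]=2\int(1-|\Xi|^{2\ell})\,|\Xi|^2\,d\varsigma\le2\ell\,\mathcal{E}_j .
\]
The law of $\beta\Sigma_\ell/(\eps a_\ell)$ does not depend on $\eps$, and it converges to a nondegenerate symmetric stable law. It therefore gives mass at least $c$ to $[1,2]$ for all $\ell$ beyond some $\ell_0$. For each $\ell\ge\ell_0$, there is thus a number $s_\ell$ with
\[
\eps a_\ell\le s_\ell\le3\eps a_\ell,\qquad[U(s_\ell)]_{f^j}\le C\sqrt{\ell\,\mathcal{E}_j}.
\]

Use $\ell=r,\lfloor r/2\rfloor,\lfloor r/4\rfloor,\ldots$, as long as $\ell\ge\ell_0$. Consecutive values of $s_\ell$ have bounded ratios, and the last is at most $C\eps$. Successive division with remainder writes any $|t|\le\eps a_r$, up to an error $C\eps$, as a combination $t'$ of these numbers with bounded integer coefficients. Summing a geometric series gives
\begin{equation} \label{eq:chain}
|t'-t|\le C\eps,\qquad[U(t')]_{f^j}\le C\sqrt{r\,\mathcal{E}_j}.
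\end{equation}
Since $\eps a_{\lfloor1/\psi\rfloor}\to1$, Potter's bounds give $\eps a_r\ge c\tau^2$.

\emph{Step 2.} Put $r'=\min(r,\lfloor1/(100k)\rfloor)$. Then $r'$ is large, and $r'k\ge c\tau$ by \eqref{eq:scales}. Among $\lfloor r/r'\rfloor$ disjoint blocks of length $r'$ in $(0,r]$, choose the block $(a,a+r']$ with the smallest sum of the $\mathcal{E}_j$. In the first, third, and last fifth of $(0,r']$, one can then choose $j_1,j_2,j_3$ with $r\,\mathcal{E}_{a+j_i}\le CD^2$.

Observe that
\begin{gather*}
\E\|M_{j_i}f^a-f^{a+j_i}\|^2=\|f^a\|^2-\|f^{a+j_i}\|^2\le D^2,\\
\E[|\xi|;\eps m\le1]\le3k,\qquad r'\,\Prob(\eps m>1)\le C\psi/k\to0 .
\end{gather*}
By Markov's inequality, there is a realization of $\xi_1,\ldots,\xi_{r'}$ for which
\[
\sum_{j\le r'}|\xi_j|\le12r'k,\qquad\|M_{j_i}f^a-f^{a+j_i}\|\le4D\quad(i=1,2,3).
\]
Fix it, and set $v_i=M_{j_i}^{-1}\mathbf{e}$. Then
\[
[U_{v_i}(t')]_{f^a}=[U(t')]_{M_{j_i}f^a}\le8D+[U(t')]_{f^{a+j_i}},
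\]
and \eqref{eq:chain} gives the required almost invariance.

It remains to check the properties of the $v_i$. For $0\le j<j'\le r'$, expand $M_{j'}M_j^{-1}$ in the matrices $U(\xi_i)-I$ and $R_\vartheta-I$. Their norms sum to at most $14r'k\le0.14$. In particular, $|v_i|\le e^{0.14}$. Terms with no factor $R_\vartheta-I$ do not contribute to the lower left entry. This entry is therefore at least
\[
(j'-j)\big(\sin\vartheta-(e^{0.14}-1)\vartheta\big)\ge(j'-j)k/2 .
\]
For $j=j_i$ and $j'=j_{i'}$, it equals $|\det(v_i,v_{i'})|$, and $j'-j\ge r'/5$.
\end{proof}

\subsubsection{Spectral Gap}

\begin{lemma} \label{lem:gap}
For small $\eps$ and all $n$, $\|A^n\|\le Ce^{-cn\psi}$. For fixed $\eps_0>0$, $\|A^n\|\le Ce^{-cn}$ uniformly in $\eps\ge\eps_0$.
\end{lemma}

\begin{proof}
A ping-pong argument first shows that, for fixed $\Delta>0$,
\begin{equation} \label{eq:pingpong}
\|f\|\le C\big([U_v(t)]_f+[U_{v'}(t')]_f\big)\quad\mbox{if}\quad|tt'|\det(v,v')^2\ge\Delta .
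\end{equation}
In a basis of suitable multiples of $v$ and $v'$, the two shears are $U(s)$ and $L(\pm s)$ with $s\ge\sqrt\Delta$. After passing to bounded powers, one may assume $s\ge2$. In the coordinates of this basis, let $Z=\{|x_1|<|x_2|\}\subset\mathbb{C}^2$.

Suppose that $Z$ carries at least half of $\|f\|^2$. The sets $U(-s)Z$, $Z$, $U(s)Z$ are disjoint, so $f$ has norm at most $\|f\|/2$ on one of the two outer sets. Hence $[U(s)]_f\ge(2^{-1/2}-2^{-1})\|f\|$. Otherwise, exchange the coordinates and use $L(\pm s)$. This proves \eqref{eq:pingpong}.

Lemma~\ref{lem:shear} with $\tau=1$ and \eqref{eq:pingpong} give, for small $\eps$,
\[
\|A^rf\|^2\le\|A^af\|^2\le C\big(\|f\|^2-\|A^rf\|^2\big).
\]
Thus $\|A^r\|\le1-c$ for $r=\lfloor1/\psi\rfloor$, which proves the first assertion.

Now let $\eps\ge\eps_0$ and $D^2=\|f\|^2-\|A^2f\|^2=\E\|M_2f-A^2f\|^2$. By \textup{A1} and Markov's inequality, there are values $\xi_1,\xi_1',\xi_2,\xi_2'$ with $|\xi_i'-\xi_i|\ge c\eps_0$ such that $\|M_2f-A^2f\|\le CD$ for each of the pairs $(\xi_1,\xi_2)$, $(\xi_1',\xi_2)$, $(\xi_1,\xi_2')$. Form $v_i=M_i^{-1}\mathbf{e}$ with the first pair. Then
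\[
[U_{v_i}(\xi_i'-\xi_i)]_f\le CD\quad(i=1,2),\qquad|\det(v_1,v_2)|=\sin\vartheta\ge c .
\]
By \eqref{eq:pingpong}, $\|A^2\|\le1-c$.
\end{proof}

\subsubsection{Estimate of High Angular Modes}

Lemma~\ref{lem:shear} has precision $\eps$, whereas the resonances of the clamped chain have width about $\eps^2$. The precision is improved by the commutator argument of Solovay and Kitaev~\cite{DN}. That argument was applied to random walks on compact groups in~\cite{Dol, Var}. A local limit theorem on symmetric spaces for a fixed step law close to the identity is proved in~\cite{Kog}.

\begin{lemma} \label{lem:modes}
Fix $t_1>0$. Let $\eps,\tau,r$ be as in Lemma~\ref{lem:shear}, let $z$ be admissible, and let $(j_0+r)\psi\le t_1$. Put $D=(\|A^{j_0}f_z\|^2-\|A^{j_0+r}f_z\|^2)^{1/2}$. There is $j\in[j_0,j_0+r]$ such that, with $\nu=C\tau^{-6}$,
\[
\|(1-\Pi_{\le\nu})A^jf_z\|\le CD+C\eps\,h(z).
\]
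\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shear} to $A^{j_0}f_z$, and put $j=j_0+a$ and $f=A^jf_z$.

The generator of $U_v$ is linear in the three quadratic monomials of $v$. By Vandermonde's formula, the Jacobian at zero of
\[
(s_1,s_2,s_3)\mapsto\log\big(U_{v_1}(s_1)U_{v_2}(s_2)U_{v_3}(s_3)\big)\in\mathfrak{sl}_2(\mathbb{R})
\]
is a fixed nonzero multiple of $\prod_{i<i'}\det(v_i,v_{i'})$. The first two derivatives of this map are bounded near zero, so its differential at zero has least singular value at least $c\tau^3$. By the inverse function theorem, the image of a ball of radius $c\tau^3$ contains a ball of radius $c'\tau^6$ about zero. For a suitable constant $c_2$, Lemma~\ref{lem:shear} now gives the following property, with $\eta=C\eps$ and $D'=CD$:
\begin{equation} \label{eq:net}
\begin{gathered}
\mbox{for each $g$ with $\|g-I\|\le c_2\tau^6$ there is $g'$}\\
\mbox{with $\|g'-g\|\le\eta$ and $[g']_f\le D'$.}
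\end{gathered}
\end{equation}

Suppose that \eqref{eq:net} holds with some $\eta\le C\eps$. Write $gg'^{-1}=e^X$, where $\|X\|\le C\eta$. The bracket is an isomorphism from $\bigwedge^2\mathfrak{sl}_2(\mathbb{R})$ onto $\mathfrak{sl}_2(\mathbb{R})$, and in dimension three every bivector is a product of two orthogonal vectors of equal length. Hence
\[
X=X_1X_2-X_2X_1,\qquad\|X_1\|+\|X_2\|\le C\sqrt\eta .
\]
Since $\sqrt\eps=o(\tau^6)$, property \eqref{eq:net} applies to $e^{X_1}$ and $e^{X_2}$. It gives $u_i=I+X_i+O(\eta)$ with $[u_i]_f\le D'$. Then
\[
u_1u_2u_1^{-1}u_2^{-1}=I+X+O(\eta^{3/2}).
\]
Multiplying $g'$ on the left by this commutator yields \eqref{eq:net} with $C\eta^{3/2}$ and $5D'$. After seven such steps, \eqref{eq:net} holds with $\eta=\eps^{16}$ and $D'=CD$.

For $u\in SL_2(\mathbb{R})$ and a point $y=g_y\ii$, one has $d(uy,y)=2\log\|g_y^{-1}ug_y\|$. So, by \eqref{eq:h},
\[
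[u]_{f_y}=\sqrt2\,\tanh\frac{d(uy,y)}2\le C\min\big(1,\|u-I\|\,h(y)^{-2}\big)\le C\|u-I\|^{1/4}h(y)^{-1/2}.
\]
Take $u=g'^{-1}g$ and recall that $f=\E[f_{M_jz}]$. Then \eqref{eq:h}, Lemma~\ref{lem:onestep}, and admissibility give
\[
[u]_f\le C\eps^4h(z)^{-1/2}\,\E\big[\|M_j\|^{1/2}\big]\le C\eps\,h(z).
\]
Thus $[g]_f\le CD+C\eps\,h(z)$ whenever $\|g-I\|\le c_2\tau^6$. This applies to $R_\theta$ for $|\theta|\le1/\nu$, where $\nu=c_2^{-1}\tau^{-6}$. For $|l|>\nu$, the mean of $|e^{2\ii l\theta}-1|^2$ over these $\theta$ is at least one. The statement follows by averaging $[R_\theta]_f^2$.
\end{proof}

\subsection{Local Limit Theorem}

An iteration in the manner of Nash~\cite{Nash} turns Lemma~\ref{lem:modes} into a norm bound.

\begin{lemma} \label{lem:nash}
Fix $t_0>0$. For small $\eps$, admissible $z$, and $n\psi\ge t_0$,
\[
\|A^nf_z\|+\|A^{*n}f_z\|\le Ch(z)\,e^{-cn\psi}.
\]
\end{lemma}

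\begin{proof}
One may assume $t_0\le1$. By \eqref{eq:Kl} and Lemma~\ref{lem:onestep}, for $j\psi\le1$ and $\nu\ge1$,
\[
\|\Pi_{\le\nu}A^jf_z\|\le\sqrt{2\nu+1}\ \E[h(M_jz)]\le C\sqrt\nu\,h(z).
\]
Let $y$ and $y'$ be the values of $\|A^jf_z\|^2$ at the beginning and at the end of a block of length $\lfloor\tau/\psi\rfloor$ in $[0,1/\psi]$. The norms decrease in $j$, so Lemma~\ref{lem:modes} gives $y'\le C(y-y')+C\tau^{-6}h(z)^2$. Therefore
\[
y'\le(1-c_3)\,y+C\tau^{-6}h(z)^2,
\]
with $c_3\in(0,1)$ independent of $\tau$.

Choose $i_0=O(|\log\eps|)$ with $(1-c_3)^{i_0}\le\eps^4$. Starting at time zero, use consecutive blocks with $\tau=t_0/(2i^2)$, in the order $i=i_0,i_0-1,\ldots,1$. For small $\eps$, all these values exceed $|\log\eps|^{-3}$. The total length $j$ is at most $t_0/\psi$, and
\[
\|A^jf_z\|^2\le\eps^4+Ch(z)^2\sum_{i\ge1}(1-c_3)^{i-1}i^{12}\le Ch(z)^2 .
\]
Apply Lemma~\ref{lem:gap} to the remaining factor $A^{n-j}$. The adjoint is covered by Remark~\ref{rem:reverse}.
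\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $z=z_\eps$ and $w=w_\eps$. By \eqref{eq:coefficient},
\[
\E[\cT_n]=\langle A^jf_z,A^{*(n-j)}f_w\rangle,\qquad0\le j\le n .
\]
With $j=\lfloor n/2\rfloor$, part (i) follows from Lemma~\ref{lem:nash} and \eqref{eq:ends}.

For part (ii), take $0<\tau<\min(1,t_0/10)$. The constants below depend on $t_0,t_1$, but not on $\tau$. The interval $[n/3,2n/3]$ contains at least $c/\tau$ disjoint blocks of length $\lfloor\tau/\psi\rfloor$. By Lemma~\ref{lem:nash}, $\|A^jf_z\|^2$ decreases by at most $Ch(z)^2$ over this interval. Hence $D^2\le C\tau h(z)^2$ on one of the blocks. Lemmas~\ref{lem:modes} and~\ref{lem:nash} give $j\in[n/3,2n/3]$ such that, for small $\eps$ and $\nu=C\tau^{-6}$,
\begin{equation} \label{eq:truncate}
\Big|\E[\cT_n]-\sum_{|l|\le\nu}\E\big[K_l(M_jz,M_jM_n^{-1}w)\big]\Big|\le C\sqrt\tau\,h(z)h(w).
\end{equation}

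Write $M_j=R_{j\vartheta}G'$ and $M_nM_j^{-1}=G''R_{(n-j)\vartheta}$. The matrices $G'$ and $G''$ are independent. After division by $h(z)h(w)$, the $l$th term in \eqref{eq:truncate} is
\[
e^{2\ii ln\vartheta}\,\E[F_{z,w}(G',G'')],\qquad
F_{z,w}(g',g'')=\frac{K_l(g'z,g''^{-1}w)}{h(z)h(w)} .
\]
Pass to any subsequence along which $j\psi\to s$. By Lemma~\ref{lem:limit} and invariance under conjugation, $(G',G'')$ converges in law to $(G_s,\tilde G_{t-s})$, where $\tilde G$ is an independent copy of $G$.

Let $x$ be a unit vector representing the common boundary limit of $z$ and $w$. Then $h(gz)/h(z)$ and $h(gw)/h(w)$ tend to $|gx|^{-1}$, locally uniformly in $g$. Also $h(z)^2/h(w)^2\to\rho$. By \eqref{eq:Kl}, $F_{z,w}$ converges locally uniformly to a continuous function $F$. Moreover, \eqref{eq:Kl}, independence, Lemma~\ref{lem:onestep}, and Remark~\ref{rem:reverse} give
\begin{equation} \label{eq:UI}
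\E\big[|F_{z,w}(G',G'')|^p\big]\le C .
\end{equation}
Since $p>1$, it follows that $\E[F_{z,w}(G',G'')]\to\E[F(G_s,\tilde G_{t-s})]$.

This limit does not depend on $s$. Indeed, the operators $P_tf=\E[G_tf]$ form a semigroup that commutes with rotations, and hence with $\Pi_l$. For any fixed points $z',w'$,
\[
\E[F_{z',w'}(G_s,\tilde G_{t-s})]
=\frac{\langle P_{t-s}\Pi_lP_sf_{z'},f_{w'}\rangle}{h(z')h(w')}
=\E[F_{z',w'}(G_t,I)] .
\]
Fixed points are admissible for small $\eps$. By Fatou's lemma and the argument for \eqref{eq:UI}, the variables on both sides are bounded in $L^p$ uniformly in $z',w'$. Letting $(z',w')$ run through $(z_\eps,w_\eps)$ shows that the limit equals
\[
B_l(t):=\E[F(G_t,I)] ,
\]
and that $B_l$ is locally bounded. Together with \eqref{eq:truncate}, this proves the approximation in (ii), once $\tau$ is so small that $C\sqrt\tau\le\eta$.

Finally, let $l=0$ and $y=|G_tx|$. By \eqref{eq:Kl} and the Fourier transform of $1/\cosh$,
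\[
F(G_t,I)=\frac{\sqrt\rho}{\rho+y^2}=\frac1y\int_0^\infty\frac{\cos(2\lambda\log y-\lambda\log\rho)}{\cosh\pi\lambda}\,d\lambda .
\]
Taking expectations and using \eqref{eq:mellin} gives \eqref{eq:B0}, including its positivity.
\end{proof}

\subsection{Low and High Frequencies}

The frequencies outside the range of Theorem~\ref{thm:local} are controlled by the following lemma.

\begin{lemma} \label{lem:ends}
\textup{(i)} For fixed $\omega_0>0$ and all $n\ge2$, $\int_{\omega_0}^\infty\E[\cT_n(y)]\,dy\le Ce^{-cn}$.

\textup{(ii)} For small $\eps$ and $n>\lceil1/k\rceil$, $\int_0^\omega\E[\cT_n(y)]\,dy\le C\omega H$.
\end{lemma}

\begin{proof}
(i) The least singular value of $\Phi_y$ is at least $m_*y^2-4-(\gamma_L+\gamma_R)y$. This exceeds $y$ beyond some $\omega_1\ge2$, and there $\cT_n(y)\le Cy^{2-2n}$. On $[\omega_0,\omega_1]$, use \eqref{eq:coefficient} and Lemma~\ref{lem:gap}.

(ii) Denote $\Theta_t(x)=(t+1/x)^{-1}$, and define rational functions of $\zeta$ by
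\[
Q_R=\gamma_R+\chi/\zeta,\qquad Q_1=\gamma_L+\chi/\zeta+\zeta m_1,\qquad Q_j=\zeta m_j+\Theta_\zeta(Q_{j-1}).
\]
They have positive real part for $\mathrm{Re}\,\zeta>0$ and are positive for $\zeta>0$. At frequency $y$, comparison with \eqref{eq:riccati} gives $z_j=\ii Q_j(\ii y)$. Hence
\[
\cT_n(y)=\frac{4\,\mathrm{Re}\,Q_R\ \mathrm{Re}\,Q_n}{|Q_R+Q_n|^2}\bigg|_{\zeta=\ii y}.
\]
This expression is unchanged if $Q_R$ and $Q_n$ are both inverted. Therefore $\cT_n(y)\le4\gamma_Ry^{2\chi}\,\mathrm{Re}\,F(\ii y)$, where
\[
F=\big(Q_R^{-1}+Q_n^{-1}\big)^{-1}\ \mbox{ if }\chi=1,\qquad F=(Q_R+Q_n)^{-1}\ \mbox{ if }\chi=0 .
\]
The positive harmonic function $\mathrm{Re}\,F$ dominates the Poisson integral of its boundary values. Evaluating it at $\zeta=\omega$ gives
\[
\int_0^\omega\cT_n(y)\,dy\le8\pi\gamma_R\,\omega^{1+2\chi}F(\omega).
\]
It remains to show that $\E[F(\omega)]\le C\sigma$ if $\chi=1$, and $\E[F(\omega)]\le C/\sigma$ if $\chi=0$.

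Put $\zeta=\omega$ and $\ell=\lceil1/k\rceil$. For $t>0$, the map $\Theta_t$ is increasing and subadditive on $(0,\infty)$. It satisfies $\Theta_t(x)\le\min(x,1/t)$ and $\Theta_t\circ\Theta_s=\Theta_{t+s}$.

If $\chi=1$, then $F=\Theta_{1/Q_R}(Q_n)$ and $1/Q_R\ge\omega/2$. Using subadditivity $\ell$ times,
\[
F\le\sum_{i=1}^\ell\min\Big(\omega m_{n+1-i},\frac2{i\omega}\Big)+\frac1{\ell\omega}.
\]
The $i$th term has mean $\omega\mu(2/(i\eps k))$, which is at most $C\omega\sigma^2(\ell/i)^{1/2}$ by Potter's bounds. Since $\omega\sigma=k$, it follows that $\E[F]\le C\sigma$.

If $\chi=0$, repeated use of $x'+\Theta_t(x)\ge\Theta_t(x'+x)$ gives
\[
F\le\frac1{Q_n}\le\ell\omega+\frac1{\omega\Sigma},\qquad\Sigma=m_{n-\ell+1}+\dots+m_n .
\]
Now $\E[1/(\eps\Sigma)]=\int_0^\infty(\E e^{-u\eps m})^\ell\,du$. For $1\le u\le1/\eps$, Potter's bounds show that the integrand is at most $e^{-\ell k(u\eps)/2}\le e^{-c\sqrt u}$. By \textup{A1}, the range $u>1/\eps$ contributes at most $e^{-m_*\ell}/(\eps m_*\ell)\le C$. Hence $\E[F]\le\ell\omega+C\eps/\omega\le C/\sigma$.
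\end{proof}

\subsection{Asymptotics of the Current}

The main results follow by integrating Theorem~\ref{thm:local} over the frequency.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:free}]
Let $\vartheta_n,\omega_n,H_n$ be the values of $\vartheta,\omega,H$ at $\eps=1/a_n$. Then
\begin{equation} \label{eq:norm}
\omega_nH_n=\frac{\mu(a_n)^{2\chi}}{a_n^{1+2\chi}},
\end{equation}
and $n\vartheta_n\to\infty$ by \eqref{eq:scales}. For small $\eps$, introduce the variable $s=\vartheta/\vartheta_n$. By regular variation and \eqref{eq:scales}, uniformly for $s$ in compact subsets of $(0,\infty)$,
\[
\eps a_n\to s,\qquad n\psi\to s^\alpha,\qquad\frac\omega{\omega_n}\to s,\qquad\frac H{H_n}\to s^{2\chi},\qquad\frac1{\omega_n}\frac{d\omega}{ds}\to1 .
\]

Fix $\delta\in(0,1)$. On $\delta\le s\le1/\delta$, the ratio $\E[\cT_n]/H_n$ is bounded by Theorem~\ref{thm:local}(i). Insert the approximation of Theorem~\ref{thm:local}(ii). By the reverse Fatou lemma, its error contributes at most $C(\delta)\eta$ to the limit of the integral. A term with $l\ne0$ is asymptotic to a fixed bounded function of $s$ times $e^{2\ii ln\vartheta_ns}$, so its integral tends to zero by the Riemann--Lebesgue lemma. Since $\eta$ is arbitrary, \eqref{eq:ends} gives
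\begin{equation} \label{eq:bulk}
\frac1{\omega_nH_n}\int_{\{\delta\le s\le1/\delta\}}\E[\cT_n(\omega)]\,d\omega\to4\sqrt{\gamma_L\gamma_R}\int_\delta^{1/\delta}s^{2\chi}B_0(s^\alpha)\,ds .
\end{equation}

By Lemma~\ref{lem:ends}(ii), the range $s<\delta$ contributes at most $C\delta\,\omega_nH_n$ for large $n$. Next fix a small $\eps_0$, and consider the range $s>1/\delta$, $\eps\le\eps_0$. With $u=\eps a_n$, Potter's bounds give there
\[
H\le Cu^3H_n,\qquad\frac{d\omega}{du}\le Cu\,\omega_n,\qquad n\psi\ge c\sqrt u .
\]
By Theorem~\ref{thm:local}(i), this range contributes at most
\[
C\omega_nH_n\int_{1/(2\delta)}^\infty u^4e^{-c\sqrt u}\,du .
\]
The constants in both bounds are independent of $\delta$. By Lemma~\ref{lem:ends}(i), the range $\eps>\eps_0$ contributes $o(\omega_nH_n)$.

Letting $\delta\to0$ in \eqref{eq:bulk} and using \eqref{eq:J},
\[
\frac{\E[J_n]}{(T_L-T_R)\,\omega_nH_n}\to\frac{2\sqrt{\gamma_L\gamma_R}}\pi\int_0^\infty s^{2\chi}B_0(s^\alpha)\,ds>0 .
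\]
By \eqref{eq:Lambda}, $\Lambda_\alpha$ is bounded below by a positive constant. Hence \eqref{eq:B0} and Fubini's theorem give
\[
\int_0^\infty s^{2\chi}B_0(s^\alpha)\,ds=\frac1\alpha\,\Gamma\Big(\frac{1+2\chi}\alpha\Big)\int_0^\infty\frac{\cos(\lambda\log\rho)}{\cosh\pi\lambda}\,\Lambda_\alpha(\lambda)^{-(1+2\chi)/\alpha}\,d\lambda .
\]
In view of \eqref{eq:norm}, the case $\chi=1$ is Theorem~\ref{thm:main}, and the case $\chi=0$, $\alpha=1$ is Theorem~\ref{thm:free}.
\end{proof}

\section{Conclusion}

For masses bounded away from zero and attracted to a stable law of index $\alpha\in[1,2]$, the mean current in the clamped chain is asymptotic to an explicit multiple of $\mu(a_n)^2/a_n^3$. The mass law enters only through its index, its truncated mean, and the fluctuation scale $a_n$. No smoothness of the law is needed, because commutators of the transfer matrices provide equidistribution at the scale of the resonances. With free ends and a tail of order $1/x$, the same mechanism gives the Fourier scaling.

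Two questions are not settled here. The first is the range $\alpha<1$, where the rotation is no longer fast compared with the scattering and the proofs of Lemmas~\ref{lem:limit} and~\ref{lem:onestep} do not apply. The second is the limit law of the normalized current itself, as opposed to its mean.

\end{document}
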